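\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A complete calculus of quantum motifs: abstract machines with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a quantum abstract machine whose programs are built by sequence, coherent choice, converse and feedback, and may call unknown subroutines on data of unknown dimension. Existing complete calculi either have no loops or allow no interference between the paths through a loop. This machine has both, and we determine its laws. First, with three constants, its programs without subroutines denote exactly the unitary matrices over the field $\Q(e^{2\pi i/2^k})$, and a finite list of laws proves every true equation between them. Second, with all algebraic phases, the calculus proves every equation between programs with subroutines that holds in all finite dimensions, and such equations are decidable. Third, the extra phases cannot be avoided: over any fixed number field, no finite set of further equations makes the calculus complete for programs with subroutines.
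\end{abstract}

\vspace{5pt}
\textbf{Topics:} foundations of quantum computation; quantum abstract machines; combinators; complete equational theories

\vspace{5pt}
\textbf{Challenge:} N\'u\~nez-Corrales \cite{nc} asks for a quantum abstract machine with three features: combinators whose meaning does not mention circuits, a discrete counterpart of machine arithmetic, and \emph{quantum motifs}, which are composable patterns independent of qubit counts and particular gates. That paper argues for such a machine but does not construct one. A demanding test for any proposal is completeness. If two patterns behave alike whatever subroutines are plugged into them, this should be provable from the laws of the machine, without opening the subroutines.

The strongest results known to us each cover part of this demand. Carette, Heunen, Kaarsgaard, Ross and Sabry \cite{sqrt,free} axiomatise a combinator language with finitely many equations. Its programs have neither loops nor subroutine variables, and their amplitudes lie in the ring $\mathbb{Z}[1/2,e^{2\pi i/2^k}]$. The complete calculi for circuits \cite{circ} and for linear optics \cite{lov} are also free of loops. The PBS-calculus of Cl\'ement and Perdrix \cite{pbs} is complete and has both loops and gates acting on a data register. However, its control only routes a particle: paths do not interfere, and each loop is used at most twice.

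Feedback with interference is well defined on finite-dimensional unitaries \cite{bartha,fs}. It underlies the transducers of Belovs, Jeffery and Yolcu \cite{bjy}, which compose quantum algorithms without accumulating error, and its physical readings are discussed in \cite{ks}. We know of no complete calculus for it, even without subroutine variables.

\vspace{5pt}
\textbf{Opportunity:} We give such a calculus. Feedback supplies both the procedural abstraction and the arithmetic, since a loop performs division.

\step{The machine.} A program has an \emph{arity} $n\ge0$, its number of input wires and also of output wires. Each wire is one alternative of the control flow and carries data from a space $V$ unknown to the program. The atomic programs are the identities $1_n$, the permutations of wires (including the swap $\sigma$), \emph{variables} $x$ of any arity, and the \emph{constants}
\[
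G(a)_m=\tfrac23(a_1+a_2+a_3)-a_m\quad(m=1,2,3),\qquad N(a)=-a,\qquad [\alpha](a)=\alpha a .
\]
The \emph{phases} $\alpha$ come from a field $K$, in one of two ways.
\begin{itemize}
\item The language $\mathcal L_k$, for $k\ge1$, has the single phase $\zeta=e^{2\pi i/2^k}$, and $K=\Q(\zeta)$.
\item The language $\mathcal L_K$ has every $\alpha\in K$ with $|\alpha|=1$. Here $K\subseteq\Qbar\subset\mathbb C$ is a field that contains $i$ and is closed under conjugation.
\end{itemize}
The combinators are sequence $gf$, choice $f\oplus g$, converse $f^\dagger$, and feedback $\Tr f$, which connects the last output to the last input. Programs with the same wiring diagram are identified, and $\dagger$ mirrors the diagram. In other words, we assume the structural laws of a traced symmetric monoidal category \cite{jsv} with a compatible dagger. A program without variables is \emph{closed}. We call an arbitrary program a \emph{motif}.

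Choose a $K$-vector space $V$, and an invertible linear map of $V^r$ for each variable of arity $r$. A program of arity $n$ then denotes a linear relation on $V^n$. The combinators are relational composition, direct sum, relational converse, and
\[
\Tr f=\{(\xi,\tau):\ f\text{ relates }(\xi,v)\text{ to }(\tau,v)\text{ for some }v\in V\}.
\]
The choice is a \emph{realisation} if every program denotes a bijection. A finite-dimensional Hilbert space with unitary values for the variables is a realisation (Lemma~\ref{lem:feedback}). An equation is \emph{valid} if it holds in all these Hilbert space realisations.

\step{Ports.} Call the $m$th input and the $m$th output of a program its $m$th \emph{port}. To \emph{join} two ports is to feed the output of each to the input of the other. Write $p:m\to n$ for a program with $m$ ports designated left and $n$ designated right. Write $q\diamond p$ for the result of joining the right ports of $p$ to the left ports of $q$, and $p^\T$ for $p$ with left and right exchanged. By the structural laws these form a compact closed category under $\diamond$ and juxtaposition $\oplus$; it is a full subcategory of the Int construction \cite{jsv}. Its identity $I:1\to1$ is the program $\sigma$. The same program with both ports on the left is the cap $\cap:2\to0$. Let $X:2\to2$ be the crossing of two ports, and put
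\[
\delta=G:1\to2,\qquad \varepsilon=1_1:1\to0,\qquad
\mu=(N\oplus N\oplus1_1)\,G\,(1_2\oplus N):2\to1,\qquad \eta=N:0\to1 .
\]

\step{The laws.} For a constant $c$ of arity $r$, let $c\otimes1_n$ act on $r$ bundles of $n$ wires by applying $c$ to the first wires of the bundles, to the second wires, and so on. The laws are as follows, where $f$ is any program of arity $n$.
\[
\begin{array}{ll@{\qquad}ll}
\text{(L1)}& f^\dagger f=1_n &
\text{(L5)}& (I\oplus\varepsilon)\diamond\delta=I\\[2pt]
\text{(L2)}& f=1_0\ \text{ if }n=0 &
\text{(L6)}& \delta\diamond\eta=\eta\oplus\eta\\[2pt]
\text{(L3)}& (c\otimes1_n)f^{\oplus r}=f^{\oplus r}(c\otimes1_n) &
\text{(L7)}& (\delta\oplus I)\diamond\delta=(I\oplus\delta)\diamond\delta\\[2pt]
\text{(L4)}& N^\dagger=N,\ \ G^\dagger=G,\ \ \pi G=G\pi &
\text{(L8)}& \delta\diamond\mu=(\mu\oplus\mu)\diamond(I\oplus X\oplus I)\diamond(\delta\oplus\delta)
\end{array}
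\]
Here $\pi$ is any permutation of three wires. Law (L5) says $\Tr G=\sigma$. The language $\mathcal L_k$ has one \emph{phase law}, $[\zeta]^{2^{k-1}}=N$. The phase laws of $\mathcal L_K$ are
\[
[1]=1_1,\qquad[-\alpha]=N[\alpha],\qquad
([\alpha_s]\oplus[\alpha_{s'}])\diamond\delta=[\alpha_{s+s'}],\qquad\text{where }\alpha_s=\frac{1-s}{1+s}.
\]
In the last law, $s,s'\in K$ are purely imaginary and the phases are read as $1\to0$. An equation is \emph{derivable} if it follows from all these laws by equational reasoning. For $\mathcal L_k$ the list consists of the three schemata (L1)--(L3) and finitely many closed equations.

\begin{theorem}[Arithmetic]\label{thm:closed}
In each language, the closed programs of arity $n$ denote exactly the unitary $n\times n$ matrices over $K$. Two closed programs denote the same matrix if and only if their equality is derivable. For fixed $k$, a unitary over $\Q(\zeta)$ whose entries have $b$-bit rational coordinates has a program in $\mathcal L_k$ with $O(n^2b)$ constants.
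\end{theorem}

Thus $\mathcal L_1$ presents the rational orthogonal matrices, and $\mathcal L_3$ covers every Clifford+$T$ unitary. No finite set of constants reaches these matrix groups without loops, because only finitely many primes could then occur in denominators.

\begin{theorem}[Motifs]\label{thm:open}
In $\mathcal L_{\Qbar}$, an equation $f=g$ between motifs is valid if and only if it is derivable. If it is not derivable, it fails on a Hilbert space whose dimension is at most the number of wires in the diagram of $g^\dagger f$. In particular, validity is decidable.
\end{theorem}

To \emph{widen} an equation is to replace each wire by $n$ wires, each constant $c$ by $c\otimes1_n$, and each variable by one of $n$ times its arity.

\begin{theorem}[No finite extension suffices]\label{thm:nofinite}
Take $\mathcal L_k$, or $\mathcal L_K$ with $K$ a number field. Add to the laws any finite set of valid equations, with all their widenings and substitution instances. Then some valid equation remains underivable. It can be chosen with two variables and no constants other than $G$ and $N$.
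\end{theorem}

\vspace{5pt}
\textbf{Assessment:} The proofs combine several known tools. Wave variables and transformers come from network theory \cite{bel}. The algebra of junctions is that of bond graphs \cite{coya,ckp} and interacting Hopf algebras \cite{ih}, although the latter theory postulates division separately for each nonzero scalar. Step~4 adapts the generic-model argument of regular logic, in a diagrammatic setting going back to \cite{cw}. Step~7 uses facial reduction \cite{bw} and Gram matrices as in query complexity \cite{bss}, and is close in spirit to the noncommutative real Nullstellensatz \cite{chmn}. Step~8 uses a semiordering \cite{prestel}; that rational positivity statements can need irrational certificates was shown by Scheiderer \cite{sch}. The new point is that reversibility (L1), imposed on programs with loops, forces both division and the positivity that these arguments require.

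\step{1. Feedback of isometries.} We need the result of \cite{bartha,fs} for forms that need not be positive. Write $|v|^2=\langle v,v\rangle$ for any Hermitian form.

\begin{lemma}\label{lem:feedback}
Let $V$ be a finite-dimensional Hermitian space over a field with involution that extends $K$ with its conjugation. Suppose that $|v|^2\ne0$ for all $n$ and all nonzero $v\in V^n$. If the variables are isometries, then every program denotes a bijective isometry.
\end{lemma}
\begin{proof}
Only feedback needs an argument. Let $f=\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$ be an isometry. In $f(\xi,v)=(\tau,v)$ the contribution of $v$ to inner products cancels. So $\Tr f$ preserves the form, and is therefore single-valued and injective. If $E^*u=u$, then $f^*(0,u)=(C^*u,u)$, so $|C^*u|^2=0$ and $C^*u=0$. Hence $\operatorname{im}C\subseteq\ker(1-E^*)^\perp=\operatorname{im}(1-E)$, and a suitable $v$ exists for every $\xi$.
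\end{proof}

\step{2. Transformers and soundness.} At a port with input $a$ and output $b$, put $e=a+b$ and $j=a-b$. Joined ports have equal $e$ and opposite $j$. In these coordinates,
\begin{equation}\label{eq:ej}
\begin{gathered}
G:\ e_1=e_2=e_3,\ \ j_1+j_2+j_3=0;\qquad
\mu:\ e_3=e_1+e_2,\ \ j_1=j_2=-j_3;\\
\varepsilon:\ j=0;\qquad \eta:\ e=0;\qquad [\alpha_s]:\ j=se .
\end{gathered}
\end{equation}
For $f$ of arity $n$, let $D(f):n\to n$ send its left inputs through $f$ to its right outputs, and its right inputs through $f^\dagger$ to its left outputs.

Let $\mathcal A$ be the free $K$-algebra with involution on symbols $x_{lm}$, one for each entry of each variable. It acts on $V$: the symbol $x_{lm}$ acts as the $(l,m)$ entry of $x$, and $x_{lm}^*$ as the $(m,l)$ entry of $x^{-1}$. For a matrix $B$ over $\mathcal A$, write $B^*$ for its conjugate transpose.

\begin{lemma}\label{lem:transformer}
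For each $n\times m$ matrix $B$ over $\mathcal A$ there is a program $T_B:m\to n$ whose relation, for every $V$, is
\[
e_{\rm right}=Be_{\rm left},\qquad j_{\rm left}=-B^*j_{\rm right}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ej}, the programs $\delta,\varepsilon,\mu,\eta$ serve for the matrices that copy, discard, add and create zero. The program $D(f)$ serves for $f$ when $f$ is $N$, a phase, a variable or its converse. Joining and juxtaposition give products and block sums, and hence also sums and individual entries. For a nonzero integer $m$, the program $T_m^\T$ serves for $1/m$. Finally, the phases generate $K$ as a $\Q$-algebra. For $\mathcal L_K$ this holds because $\Q[\alpha_s]$ is a field containing $s$, and the purely imaginary elements generate $K$.
\end{proof}

Let $A$ and $C$ be matrices over $\mathcal A$ with the same number of columns. Take the transformer of $A$ stacked on $C$. Close its left ports with $\varepsilon^\T$, and close the right ports that belong to $A$ with $\eta^\T$. The resulting program $W_{A,C}$ has the relation
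\begin{equation}\label{eq:W}
\exists z,y:\qquad Az=0,\qquad e=Cz,\qquad C^*j=A^*y .
\end{equation}
For example, on a Hilbert space $W_{1-x,1}$ is the reflection about the fixed space of the subroutine $x$, the operation that phase estimation approximates in quantum walk algorithms. It is discontinuous in $x$, so no loop-free program equals it.

\begin{lemma}\label{lem:aniso}
In every realisation, if $Az=0$ and $C^*Cz=A^*y$, then $Cz=0$.
\end{lemma}
\begin{proof}
The pair $e=Cz$, $j=-Cz$ satisfies \eqref{eq:W}. It has input $a=0$ and output $b=Cz$. Since $W_{A,C}$ denotes a linear function, $b=0$.
\end{proof}

Every derivable equation holds in every realisation. Indeed, the structural laws and (L2) hold for all linear relations, (L1) holds for bijections, and (L3) follows from $K$-linearity. Law (L4) is immediate. In each of (L5)--(L8), both sides are transformers of the same integer matrix. The phase laws follow from the definitions and \eqref{eq:ej}. The converse is the main lemma.

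\begin{lemma}[Representation]\label{lem:rep}
Each language has a realisation $M$ such that every equation holding in $M$ is derivable.
\end{lemma}

We prove it in Steps 3--5. In Steps 3 and 4, equality of programs means derivable equality.

\step{3. Programs are matrices over a semiring.} By (L4), (L5) and (L7), $(\delta,\varepsilon)$ is a cocommutative comonoid in the category of ports. Let $Y:1\to1$ pass the rightward signal unchanged and apply $N$ to the leftward signal. Since $NN=1_1$, we have $Y\diamond Y=I$. Hence
\[
\Theta(p)=Y^{\oplus n}\diamond p\diamond Y^{\oplus m}\qquad(p:m\to n)
\]
is an involutive symmetric monoidal functor. It applies $N$ to the left outputs and the right inputs of $p$. In particular $\Theta(\delta^\T)=\mu$, $\Theta(\varepsilon^\T)=\eta$ and $\Theta(\varepsilon)=\eta^\T$. So $(\mu,\eta)$ is a commutative monoid. Applying $\Theta$ to the transposes of (L6) and of the bent form $\delta\diamond\varepsilon^\T=\cap^\T$ of (L5) gives
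\begin{equation}\label{eq:dual}
\varepsilon\diamond\mu=\varepsilon\oplus\varepsilon,\qquad
\eta^\T\diamond\mu=\cap\diamond(I\oplus S),\qquad\text{where }S=D(N).
\end{equation}
With (L2), (L6) and (L8), the object $1$ is therefore a commutative and cocommutative bimonoid.

Such bimonoids form a category in which the monoidal product is a biproduct, by Fox's theorem \cite{fox} and its dual. Consequently the bimonoid endomorphisms of $1$ form a semiring $R$, with product $\diamond$, sum $\mu\diamond(r\oplus r')\diamond\delta$ and zero $\eta\diamond\varepsilon$. The homomorphisms $m\to n$ are the $n\times m$ matrices over $R$. The semiring $R$ is countable because the language is.

The structural laws give $D(gf)=D(g)\diamond D(f)$ and $D(f\oplus g)=D(f)\oplus D(g)$. They also show that $D$ preserves permutations, and that $D(\Tr f)$ is obtained by joining the last right port of $D(f)$ to its last left port. By (L1), $D(f^\dagger)$ is inverse to $D(f)$.

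\emph{Each $D(f)$ is a matrix over $R$.} Let $c$ be one of $\delta,\varepsilon,\mu,\eta$, with $r$ ports. The corresponding structure map of the object $n$ is $c\otimes1_n$. Join $D(f)$ to each of its right bundles and $D(f^\dagger)$ to each of its left bundles. The result is the program $f^{\oplus r}(c\otimes1_n)(f^\dagger)^{\oplus r}$, which equals $c\otimes1_n$ by (L3) and (L1). So $D(f)$ is a bimonoid homomorphism.

\emph{The map $D$ is injective.} Feeding the left outputs of $D(f)$ to its right inputs leaves $f$ beside a program of arity zero, which (L2) removes.

\step{4. A module on which feedback is relational.} A \emph{predicate} in the unknowns $w=(w_1,\dots,w_n)$ is a morphism $p:n\to0$. A \emph{form} is a linear combination of unknowns with left coefficients in $R$. Define
\[
p(Bw)=p\diamond B,\qquad p\wedge q=(p\oplus q)\diamond(\delta\otimes1_n),\qquad \top=\varepsilon^{\oplus n},
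\]
where $B$ is a matrix over $R$. Define $\exists y\,p$ by joining $\varepsilon^\T$ to the port $y$.

By the comonoid laws, $\wedge$ is associative and commutative with unit $\top$. It commutes with substitution, because matrices are comonoid homomorphisms. Quantifiers commute with one another, with substitution for other unknowns, and with conjuncts that do not involve the quantified unknown. By (L2), a predicate without unknowns is $\top$.

Put $\eq=\cap$ and $\zero=\eta^\T$. For a form $u$ in $w$, we have
\begin{align}
\exists y\,\bigl(\eq(y,u)\wedge p(y,w)\bigr)&=p(u,w),\label{eq:a}\\
\zero(u)\wedge p(u,w)&=\zero(u)\wedge p(0,w),\label{eq:b}\\
\zero(y+u)&=\eq(y,Su).\label{eq:c}
\end{align}
Rule \eqref{eq:a} follows from $\delta\diamond\varepsilon^\T=\cap^\T$ by straightening the resulting zigzag. Rule \eqref{eq:b} follows from $(\eta^\T\oplus I)\diamond\delta=\eta\diamond\eta^\T$, which is a bent form of (L6). Rule \eqref{eq:c} is the second equation of \eqref{eq:dual}.

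Consider $\exists y\,(\zero(y+u)\wedge\eq(y+u,v))$, with unknowns $u$ and $v$. By \eqref{eq:c} and \eqref{eq:a} it equals $\eq(Su+u,v)$. Using \eqref{eq:b} first, it also equals $\eq(0,v)$. The predicate $\eq(ru,v)$ determines $r$, by bending the port $v$. Hence $1+S=0$. So $R$ is a ring, $D(N)=-1$, and $\eq(y,u)=\zero(y-u)$.

For a finite set $\Sigma$ of forms, let $\langle\Sigma\rangle$ be the conjunction of $\zero(u)$ over $u\in\Sigma$. By \eqref{eq:b} and $\zero(0)=\top$, appending a form from the left $R$-span of $\Sigma$ changes nothing. So $\langle\Sigma\rangle$ \emph{depends only on the span of} $\Sigma$. Quantifiers are invariant under translation: if $u$ does not involve $y$, two uses of \eqref{eq:a} give
\[
\exists y\,p(y+u)=\exists y\,\exists y'\bigl(\zero(y'-y-u)\wedge p(y')\bigr)=\exists y'\,p(y').
\]
Now let $\varphi(w)=\exists y\,\langle\Psi(w,y)\rangle$, where $w,y$ are tuples. Suppose that $u,u'$ are tuples of forms with $\Psi(u,u')\subseteq\operatorname{span}\Sigma$. Then
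\begin{equation}\label{eq:witness}
\langle\Sigma\rangle\wedge\varphi(u)
=\exists y\,\langle\Sigma,\Psi(u,u'+y)\rangle
=\langle\Sigma\rangle\wedge\exists y\,\langle\Psi(0,y)\rangle
=\langle\Sigma\rangle .
\end{equation}

Call $(\Psi,\Psi')$ a \emph{true pair} if $\exists y\,\langle\Psi(w,y)\rangle=\exists y'\,\langle\Psi'(w,y')\rangle$. We build finite sets of forms $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$, starting from one unknown $\xi$ and $\Sigma_0=\varnothing$. A \emph{task} at stage $m$ is a true pair together with tuples $u,u'$ of forms in the current unknowns such that $\Psi(u,u')\subseteq\operatorname{span}\Sigma_m$. We perform it by setting $\Sigma_{m+1}=\Sigma_m\cup\Psi'(u,y')$, with fresh unknowns $y'$. By \eqref{eq:witness}, $\exists y'\langle\Sigma_{m+1}\rangle=\langle\Sigma_m\rangle$. Inductively, quantifying all unknowns except $\xi$ in $\langle\Sigma_m\rangle$ gives $\top$. There are countably many tasks, so we can arrange that each is eventually performed.

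Let $M$ be the free left $R$-module on all the unknowns, modulo the span of $\bigcup_m\Sigma_m$. It has two properties.

\emph{The two sides of a true pair define the same subset of $M^n$.} A solution of $\Psi$ in $M$ lifts to forms that constitute a task at some finite stage, and performing the task supplies a solution of $\Psi'$. The reverse inclusion follows by symmetry.

\emph{The module $M$ is faithful.} If $r\xi=0$ in $M$, then $r\xi\in\operatorname{span}\Sigma_m$ for some $m$. For a fresh unknown $v$, it follows that $\langle\Sigma_m\rangle\wedge\eq(r\xi,v)=\langle\Sigma_m\rangle\wedge\eq(0,v)$. Quantifying all unknowns except $\xi,v$ gives $r=0$.

Let $f_M$ be the action of the matrix $D(f)$ on $M^n$. It is an additive bijection, and $f\mapsto f_M$ preserves sequence, choice, converse and permutations. It also preserves feedback. Indeed, $\delta\diamond\varepsilon^\T=\cap^\T$ and the description of $D(\Tr f)$ in Step~3 show that
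\[
\exists v\ \eq\bigl((\tau,v),D(f)(\xi,v)\bigr)=\eq\bigl(\tau,D(\Tr f)\xi\bigr),
\]
with $\eq$ taken coordinatewise, and this is a true pair. Finally, $f_M=g_M$ implies $D(f)=D(g)$ by faithfulness, and hence that $f=g$ is derivable.

\step{5. The module is a vector space.} It remains to make $M$ a $K$-vector space on which the constants act as intended. We already know that $N_M=-1$.

By (L4), $G_M(a)_m=\gamma a_m+\beta(a_1+a_2+a_3)$ for additive maps $\beta,\gamma$ of $M$. By (L5), for each $a\in M$ there is $v$ with $G_M(a,0,v)=(0,a,v)$. The three coordinates give
\[
\beta(a+v)=a,\qquad\gamma a=-a,\qquad \gamma v+a=v .
\]
Thus $\beta$ is onto, $\gamma=-1$, and $M=2M$. From $G_M^2=1$ we get $(3\beta-2)\beta=0$, and so $3\beta=2$. Then $3(1-\beta)=1$. Hence $3$ is invertible and $G_M$ is the intended matrix.

Join two copies of $G$ along one port, and set the external inputs to zero. If $8u=0$, the internal signals $u$ and $-u/3$ are consistent, and they produce the output $2u/3$. The program denotes a function, so $8u=0$ implies $2u=0$. If $2z=0$, write $z=4u$; then $2u=0$ and $z=0$. Thus $2$ is invertible, and the coordinates $e,j$ are available on $M$.

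For $m\ge3$, a tree of $m-2$ copies of $G$ is a program $G_m$ with relation $e_1=\dots=e_m$, $\sum j_l=0$. On input $(a/2,0,\dots,0)$, its possible second outputs are the solutions $z$ of $mz=a$. There must be exactly one. So $M$ is a $\Q$-vector space.

In $\mathcal L_k$, the phase law says that $[\zeta]_M$ satisfies the minimal polynomial of $\zeta$. This makes $M$ a $K$-vector space.

In $\mathcal L_K$, let $\rho_s\subseteq M\times M$ be the relation between $e$ and $j$ defined by $[\alpha_s]$. The phase laws say that $\rho_0$ is the zero function, that $\rho_{1/s}$ is the converse of $\rho_s$ for $s\ne0$, and that
\[
\rho_{s+s'}=\{(e,j+j'):(e,j)\in\rho_s,\ (e,j')\in\rho_{s'}\}.
\]
Taking $s'=-s$ shows that $\rho_s$ is total and single-valued. Hence $\rho_s=(1-[\alpha_s]_M)(1+[\alpha_s]_M)^{-1}$. These maps commute by (L3), and $\rho_i^2=-1$ because $1/i=-i$.

For real $r\in K$, put $\lambda(r)=\rho_{ir}\rho_i^{-1}$. Then $\lambda$ is additive, $\lambda(1)=1$, and $\lambda(1/r)=\lambda(r)^{-1}$ for $r\neq0$. As in Hua's classical argument, the identity
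\[
r^2=\bigl(r^{-1}-(r+1)^{-1}\bigr)^{-1}-r\qquad(r\ne0,-1)
\]
gives $\lambda(r^2)=\lambda(r)^2$, and polarisation shows that $\lambda$ is multiplicative. So $r+ir'\mapsto\lambda(r)+\lambda(r')\rho_i$ is a ring homomorphism on $K$. It sends $s$ to $\rho_s$, and hence $\alpha_s$ to $[\alpha_s]_M$. The remaining phase is $[-1]=N$.

In both languages the variables commute with the phases by (L3), so they are $K$-linear. This proves Lemma~\ref{lem:rep}.\qed

\step{6. Proof of Theorem~\ref{thm:closed}.} The relation of a closed program is a projection of the solution set of a linear system over $K$. Its relation on any $V$ is therefore obtained from its relation on $K$ by tensoring with $V$. By Lemma~\ref{lem:feedback} with $V=\mathbb C$, it is the graph of a unitary matrix over $K$. Two closed programs with the same matrix agree in $M$, so their equality is derivable by Lemma~\ref{lem:rep}. The converse is soundness.

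Now let $U$ be unitary over $K$. The transformer $T_U$ is closed. In terms of inputs and outputs, its relation reads $b_{\rm right}=Ua_{\rm left}$ and $b_{\rm left}=U^{-1}a_{\rm right}$. Feeding the left outputs to the right inputs leaves $U$. Repeated doubling builds $T_m$ with $O(b)$ constants for a $b$-bit integer $m$. So for fixed $k$ each entry costs $O(b)$ constants, and the copying and adding trees cost $O(n^2)$.\qed

\step{7. Proof of Theorem~\ref{thm:open}.} Here $K=\Qbar$. Let the diagram of $h=g^\dagger f$ have $\ell$ wires, and suppose that $h$ is the identity in all Hilbert space realisations of dimension at most $\ell$. We show that $h_M$ is the identity. Then $f=g$ is derivable by Lemma~\ref{lem:rep}.

In any realisation, $h$ sends $\xi$ to $\tau$ exactly when $\xi=P_{\rm in}w$ and $\tau=P_{\rm out}w$ for some vector $w\in V^\ell$ of wire values with
\begin{equation}\label{eq:system}
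Lw=0,\qquad Q_ow=x_oP_ow\quad\text{for every occurrence $o$ of a variable.}
\end{equation}
The matrix $L$ over $K$ records the constants, and $x_o$ is the variable occurring at $o$. The matrices $P_o$ and $Q_o$ select the input and output wires of that occurrence. Their roles are exchanged at an occurrence of $x_o^\dagger$.

Choose an $\ell\times d$ matrix $E$ over $K$, of rank $d$, such that $LE=0$ and every solution of \eqref{eq:system} in $M$ has the form $Ez$ with $z\in M^d$. A basis of $\ker L$ gives one such $E$. Take $d$ minimal. Let $\mathcal S$ be the complex span of the matrices
\[
\Delta_{oo'}=E^*(P_o^*P_{o'}-Q_o^*Q_{o'})E\qquad(x_o=x_{o'}).
\]
This space is closed under adjoints.

\emph{The space $\mathcal S$ contains no nonzero positive semidefinite matrix.} Suppose it does. The real algebraic numbers form a real closed field, so by Tarski's transfer principle there is one of the form $\sum c_{oo'}\Delta_{oo'}$ with all $c_{oo'}\in\Qbar$. Factor it as $C^*C$ with $C\ne0$ over $\Qbar$. Let $A$ be the stack of the matrices $A_o=(Q_o-x_oP_o)E$ over $\mathcal A$. Every solution $Ez$ in $M$ has $Az=0$. Substituting $P_{o'}Ez=x_o^{-1}Q_{o'}Ez$ and using $K$-linearity gives
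\[
C^*Cz=-\sum_oE^*(Q_o^*-P_o^*x_o^{-1})\sum_{o'}c_{oo'}Q_{o'}Ez=\sum_oA_o^*y_o
\]
for suitable $y_o$. By Lemma~\ref{lem:aniso}, $Cz=0$. Multiplying $E$ on the right by a basis of $\ker C$ now lowers $d$, which is a contradiction.

It follows that some positive definite $\Gamma$ satisfies $\operatorname{tr}(\Delta\Gamma)=0$ for all $\Delta\in\mathcal S$. Otherwise, separate the open cone of positive definite matrices from the Hermitian matrices orthogonal to $\mathcal S$. The separating functional would be a nonzero positive semidefinite element of $\mathcal S$.

Take $H=\mathbb C^d$, and a basis $z=(z_1,\dots,z_d)\in H^d$ with $\langle z_l,z_m\rangle=\Gamma_{ml}$, the inner product being linear in its second argument. For occurrences $o,o'$ of the same variable,
\[
\langle P_oEz,P_{o'}Ez\rangle-\langle Q_oEz,Q_{o'}Ez\rangle=\operatorname{tr}(\Delta_{oo'}\Gamma)=0 .
\]
Two families with the same Gram matrix are related by a unitary. So each variable has a unitary value that sends $P_oEz$ to $Q_oEz$ at all its occurrences. With these values, $Ez$ solves \eqref{eq:system} over $H$.

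Since $d\le\ell$, our hypothesis gives $(P_{\rm out}-P_{\rm in})Ez=0$. The $z_l$ are linearly independent, so $(P_{\rm out}-P_{\rm in})E=0$. Every solution in $M$ therefore has $\tau=\xi$, as required.

Soundness gives the other implication. Failure in dimension at most $\ell$ is an existential sentence over the reals with algebraic coefficients, so it is decidable.\qed

\step{8. Proof of Theorem~\ref{thm:nofinite}.} By Theorem~\ref{thm:open}, the added equations are derivable in $\mathcal L_{\Qbar}$. Their derivations use finitely many phases. So they are derivable in $\mathcal L_{K'}$ for some number field $K'\supseteq K$ that contains $i$ and is closed under conjugation. They therefore hold in every realisation over $K'$. So do their substitution instances and widenings, since substituting programs for variables, or passing from $V$ to $V^n$, again gives a realisation. It suffices to find a valid equation that fails in some realisation over $K'$.

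\emph{The equation.} Choose a prime $p$ with $\sqrt p\notin K'$. For $w=(w_0,\dots,w_4)$, choose integer matrices $P,Q,P',Q'$ with
\begin{align*}
|Pw|^2&=2|w_0|^2+2|w_1|^2+2p|w_2|^2+p|w_3+w_4|^2, & |Qw|^2&=p|w_3-w_4|^2,\\
|P'w|^2&=|w_1+w_2|^2+2|w_3|^2+2p|w_4|^2, & |Q'w|^2&=|w_1-w_2|^2 .
\end{align*}
Repeated rows provide the coefficients, and zero rows make the heights equal. For $\theta=\pm\sqrt p$, expansion gives
\begin{equation}\label{eq:theta}
\bigl(|Pw|^2-|Qw|^2\bigr)+\theta\bigl(|P'w|^2-|Q'w|^2\bigr)
=2\bigl(|w_0|^2+|w_1+\theta w_2|^2+\theta|w_3+\theta w_4|^2\bigr).
\end{equation}
Let $A$ be $Q-xP$ stacked on $Q'-x'P'$, for variables $x,x'$. Let $C=(1,0,0,0,0)$. The equation is
\begin{equation}\label{eq:hard}
W_{A,C}=N .
\end{equation}
It uses no constants other than $G$ and $N$. On a Hilbert space, $Aw=0$ makes the left side of \eqref{eq:theta} vanish, and taking $\theta=+\sqrt p$ gives $w_0=0$. Then \eqref{eq:W} forces $e=0$, that is, $b=-a$. So \eqref{eq:hard} is valid.

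\emph{The realisation.} Let $F_0=(K'\cap\mathbb R)(\sqrt p)$. Let $\kappa$ be its automorphism that fixes $K'\cap\mathbb R$ and negates $\sqrt p$. Let $F=F_0((t))$ be the field of formal Laurent series. Call a nonzero series with lowest term $ct^m$ \emph{good} if either $m$ is even and $c>0$, or $m$ is odd and $\kappa(c)>0$. Sums of good series are good, and so are their multiples by nonzero squares.

Give $V=F(i)^5$ the Hermitian form with orthogonal basis $u_0,\dots,u_4$ and
\[
|u_0|^2=t^2,\qquad |u_1|^2=-\sqrt p\,t-t^2,\qquad |u_2|^2=t,\qquad |u_3|^2=\sqrt p-t^2,\qquad |u_4|^2=1 .
\]
All five values are good. Hence $|v|^2$ is good, and in particular nonzero, for every nonzero $v\in V^n$. By Lemma~\ref{lem:feedback}, any choice of isometries gives a realisation over $K'$.

Define $w\in V^5$ by
\[
w_0=u_0,\qquad w_1+\sqrt p\,w_2=u_1,\quad w_3+\sqrt p\,w_4=u_2,\qquad
w_1-\sqrt p\,w_2=u_3,\quad w_3-\sqrt p\,w_4=u_4 .
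\]
The right side of \eqref{eq:theta} vanishes for both signs of $\theta$. Thus $|Pw|^2=|Qw|^2$ and $|P'w|^2=|Q'w|^2$. By Witt's extension theorem there are isometries $x,x'$ with $xPw=Qw$ and $x'P'w=Q'w$, so that $Aw=0$. The pair $e=u_0$, $j=0$ then satisfies \eqref{eq:W}. So $W_{A,C}$ fixes $u_0/2$, whereas $N$ negates it, and \eqref{eq:hard} fails.\qed

\vspace{5pt}
\textbf{Timeliness:} Transducers have made feedback a working tool of quantum algorithm design, which creates a need for rules to transform programs that use it. Theorem~\ref{thm:open} supplies all such rules for this machine. A motif can be verified once, for every subroutine and every size of data, and a false equivalence always has a small counterexample. Theorems~\ref{thm:closed} and~\ref{thm:nofinite} locate the limit of the discrete arithmetic sought in \cite{nc}. One fixed number field suffices for closed programs, whereas reasoning about unknown subroutines can require numbers that do not occur in the programs at all.

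These results concern meaning, and give no new speed-up. Feedback is an idealised operation that hardware approximates: if $f(\xi,v)=(\tau,v)$ for a unitary $f$ and a unit vector $\xi$, then $m$ controlled calls to $f$ produce $\tau$ with error $O(\|v\|/\sqrt m)$ \cite{bjy}. The laws preserve $\tau$ but not $\|v\|$. Also, arity counts alternatives, so a closed program on $q$ qubits has arity $2^q$ when written out. A calculus that also tracks cost, and one that includes measurement, remain to be found.

\end{document}
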